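\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fa}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Esq}{E_{\rm sq}}
\newcommand{\Epar}{E_{\rm par}}
\newcommand{\Eseq}{E_{\rm seq}}

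\begin{document}
\title[Sequential and parallel entanglement cost]{Entanglement cost of quantum
channels: Sequential simulation can cost more than parallel simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite-dimensional quantum channel whose sequential
entanglement cost is strictly larger than its parallel entanglement cost.
This answers a question asked by Wilde in 2018. The gap persists if the
sequential simulator is only tested non-adaptively. Our main tool is an upper
bound on bipartite correlations which is linear in the squashed entanglement.
It shows that the minimum output entropy estimate for a channel built from a
free group remains valid under quantum side information of small squashed
entanglement.
\end{abstract}
\maketitle

\section{Introduction}

The entanglement cost of a quantum channel is the rate at which two parties
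consume entanglement when they imitate the channel by local operations and
classical communication (LOCC). Berta, Brand\~ao, Christandl and Wehner
\cite{BBCW} introduced this quantity for a simulator which receives all inputs
at once, and they identified it with a regularized entanglement of formation.
We call it the {\em parallel} cost $\Epar$.

The user of an actual channel may wait for one output before choosing the next
input. This led Wilde \cite{Wilde} to the {\em sequential} cost $\Eseq$, where
the simulator has to release each output before it sees the following input.
He observed that $\Eseq\geq\Epar$ and asked whether the inequality is strict
for some channel, see Sec.~II in \cite{Wilde}.

Equality is known in several cases. Wilde proved it for
teleportation-simulable channels whose resource state can be extracted from
one use of the channel. Fang \cite{Fang} has recently proved it for qubit
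channels, and an upper bound on $\Eseq$ for arbitrary finite-dimensional
channels is given in \cite{QubitQudit}.

In this article we answer Wilde's question. Thm.~\ref{thm:main} provides a
finite-dimensional channel $\cN$ such that
\[
\Eseq(\cN)>\Epar(\cN).
\]
The input of $\cN$ contains a qubit which selects one of two tasks, and the
environment cannot tell which task was selected. The first task becomes
cheaper if different uses of the channel are treated in correlated pairs. A
sequential simulator has to carry these correlations in its memory. The memory
belongs to the environment, so the same correlations are present under the
second task, where they waste entanglement. The work consists in showing that
no simulator can have the savings without the waste.

In Sec.~\ref{sec:linear} we bound the expected value of a bipartite observable
by a norm which refers to many copies of one party, with an error linear in the
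squashed entanglement. Earlier faithfulness bounds for the squashed
entanglement are due to Brand\~ao, Christandl and Yard \cite{BCY} and to Li and
Winter \cite{LiWinter}. The idea of iterating a recovery map comes from
\cite{LiWinter}, where the error is a square root. We use the interpolation
method of \cite{WildeRec,JRSWW,SBT}. Analytic families closely related to ours
are applied to the squashed entanglement in \cite{Lami,CEMI}.

In Sec.~\ref{sec:joint} we estimate the norm from Sec.~\ref{sec:linear} by
a joint measurement with Gaussian pointers, in the manner of Arthurs and Kelly
\cite{AK}. The estimate has the same square root scaling as the de Finetti
theorem of Jeronimo, Wu and Xu \cite{JWX}.

Secs.~\ref{sec:free} and~\ref{sec:cond} treat an auxiliary channel. It is a
noisy version of Hastings' counterexample to the additivity of the minimum
output entropy \cite{Hastings}. As in the work of Collins \cite{Collins} we
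control one use of it by Haagerup's inequality, and as in the work of Hayden
and Winter \cite{HaydenWinter} we feed two uses with a maximally entangled
state. See \cite{Wang} for larger violations of additivity obtained along these
lines. The new statement is Thm.~\ref{thm:cond}, an entropy bound which allows
for quantum side information.

In Sec.~\ref{sec:par} we define $\cN$ and bound its parallel cost from above.
There we approximate a tensor power by randomly permuted correlated blocks.
Arguments of this kind have recently been used for the entanglement cost of
states \cite{Correlations}, see also \cite{Marginal,Replica}. We need one
decomposition which serves all inputs, and we construct it in the appendix. The
lower bound on the sequential cost and the main theorem are proved in
Sec.~\ref{sec:seq}.

\section{Preliminaries}\label{sec:pre}

This section fixes the notation, defines the two costs and lists the
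information-theoretic results which we use.

All quantum systems are finite-dimensional and all logarithms are natural. We
write $S$ for the von Neumann entropy, $S(X|Y)$ for the conditional entropy and
$I(X:Y|Z)$ for the conditional mutual information. The maximally mixed state on
$\C^d$ is $\pi_d$ and the standard maximally entangled state on
$\C^d\otimes\C^d$ is $\Omega_d=|\Omega_d\rangle\langle\Omega_d|$. The
{\em distance} of two states is $\frac12\|\rho-\rho'\|_1$, and $\|\cdot\|$ is
the operator norm. Identity tensor factors are often omitted. A {\em Pauli
matrix} on $\C^{2^j}$ is a tensor product of $j$ hermitian qubit Pauli matrices
or identities. The letter $c$ denotes absolute constants whose value may change
from line to line. We use the well-known inequality
\begin{equation}\label{eq:pinch}
X\leq k\,\one_B\otimes\tr_BX,\qquad X\geq0\mbox{ on }B\otimes F,\quad k=\dim B.
\end{equation}

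\begin{defn}[Entanglement costs]\label{def:cost}
Let $\cN$ be a channel from Alice to Bob. A {\em parallel
$(n,K,\epsilon)$-simulation} is an LOCC channel acting on $n$ inputs and on a
shared state $\Omega_K$ such that the induced channel $\mathcal P$ from the
inputs to the $n$ outputs satisfies
\begin{equation}\label{eq:diamond}
\tfrac12\|\mathcal P-\cN^{\otimes n}\|_\diamond\leq\epsilon.
\end{equation}
A {\em sequential $(n,K,\epsilon)$-simulation} consists of $n$ LOCC channels.
The $i$th of them acts on the $i$th input and on a bipartite memory, and it
returns the $i$th output and a new bipartite memory. The initial memory is
$\Omega_K$. For every adaptive tester the final states obtained from the
simulation and from $n$ uses of $\cN$ must have distance at most $\epsilon$.
In particular (\ref{eq:diamond}) holds.

The costs $\Epar(\cN)$ and $\Eseq(\cN)$ are the infima of
$\limsup_n\frac1n\ln K_n$ over sequences of $(n,K_n,\epsilon_n)$-simulations of
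the respective kind with $\epsilon_n\to0$.
\end{defn}

We take LOCC protocols to have finitely many rounds and outcomes. Admitting
limits of such protocols does not change the costs, since each of the finitely
many channels in a simulation can be approximated.

The {\em entanglement of formation} $E_F(X:Y)_\rho$ is the minimal average of
$S(Y)$ over the decompositions of $\rho$ into pure states. If a purifying
system of $\rho$ is measured with outcome $M$ then
\begin{equation}\label{eq:EF}
E_F(X:Y)\leq S(Y|M),
\end{equation}
as one sees by refining the measurement to rank one. The following is the main
result of \cite{BBCW}.

\begin{fa}[Parallel cost]\label{fa:BBCW}
We have $\Epar(\cN)=\lim_n\frac1n\max_\psi E_F((\id\otimes\cN^{\otimes n})(\psi))$,
where $\psi$ runs over the pure states of the $n$ inputs and a reference
system, and $E_F$ refers to the cut between reference and outputs.
\end{fa}

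The {\em squashed entanglement} \cite{CW} of a state on $X\otimes Y$ is
$\Esq(X:Y):=\frac12\inf I(X:Y|Z)$, the infimum being taken over all extensions
of the state.

\begin{fa}[Squashed entanglement]\label{fa:sq}~
\begin{enumerate}
\item On pure states $\Esq(X:Y)=S(Y)$ holds. The squashed entanglement does
not increase under LOCC channels, and it does not increase on average over the
outcomes of an LOCC protocol \cite{CW}.
\item We have $\Esq(X_1X_2:Y)\geq\Esq(X_1:Y)+\Esq(X_2:Y)$, see \cite{KW}.
\item For fixed dimensions $\Esq$ is continuous \cite{AF}.
\end{enumerate}
\end{fa}

\begin{fa}[Nearby states]\label{fa:near}~
\begin{enumerate}
\item If two states on $X$ have distance at most $\epsilon$ then every
extension of the first is within distance $\sqrt{2\epsilon}$ of an extension of
the second. Every extension of a state arises from any given purification by a
channel on the purifying system. See \cite{Uhlmann} and \cite{Watrous},
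Chaps.~2 and~3.
\item There is a function $\vartheta$ with $\vartheta(\epsilon)\to0$ for
$\epsilon\to0$ such that the values of $S(X|Y)$ on two states of distance at
most $\epsilon$ differ by at most $\vartheta(\epsilon)(1+\ln\dim X)$,
regardless of $\dim Y$, see \cite{AF}.
\end{enumerate}
\end{fa}

\section{A Linear Bound in the Squashed Entanglement}\label{sec:linear}

We show that a state of small squashed entanglement cannot be much more
correlated with one system than it could be with many copies of that system.

Let $H$ be a hermitian operator on $P\otimes F$ and let $F_1,\ldots,F_q$ be
copies of $F$. We write $H_j$ for $H$ acting on $P\otimes F_j$ and define
\[
\|H\|_{(q)}:=\max\big\{\,\|\varepsilon_1H_1+\cdots+\varepsilon_qH_q\|\;\big|\;
\varepsilon\in[-1,1]^q\big\}.
\]
Clearly $\|H\|\leq\|H\|_{(q)}$ holds. This norm controls ordered products by a
dyadic argument of Rademacher--Menshov type.

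\begin{lem}[Ordered products]\label{lem:prod}
Let $q=2^L$, $L\geq1$, and $u=\|H\|_{(q)}$. If $z\in\C$ satisfies
$|z|u\leq1/(12L)$ then $\|e^{zH_q}\cdots e^{zH_1}\|\leq1+6|z|u$.
\end{lem}
{\em Proof:}
For an interval $I\subset\{1,\ldots,q\}$ let $\one+D_I$ be the ordered product
of the $e^{zH_j}$, $j\in I$. Let $a_l$ be the maximum of
$\|\sum_I\varepsilon_ID_I\|$ over complex numbers $|\varepsilon_I|\leq1$, where
$I$ runs over the dyadic intervals of length $2^l$.

We have $e^{zH_j}-\one=zH_j+z^2H_jT_jH_j$ with $\|T_j\|\leq1$. Averaging
$(\sum_j\pm H_j)^2$ over all signs gives $\|\sum_jH_j^2\|\leq u^2$. Hence
\[
a_0\leq2|z|u+|z|^2u^2\leq3|z|u\leq1/(4L).
\]
If $I'$ and $I''$ are the lower and upper half of $I$ then
$D_I=D_{I'}+D_{I''}+D_{I''}D_{I'}$. With independent random signs $s_I$ we have
\[\textstyle
\sum_I\varepsilon_ID_{I''}D_{I'}
=\E\,\big(\sum_I\varepsilon_Is_ID_{I''}\big)\big(\sum_Is_ID_{I'}\big).
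\]
This proves $a_{l+1}\leq a_l+a_l^2$. By induction
$a_l\leq a_0+4la_0^2\leq2a_0$ holds for $l\leq L$, and the case $l=L$ gives the
claim.
\hspace*{\fill}$\square$\\

The next statement is Hirschman's form of the three lines theorem
\cite{Hirschman}, scaled to a strip of width $1/2$.

\begin{fa}[Three lines]\label{fa:hirschman}
Let $f$ be an entire function which is bounded on $0\leq\re z\leq\frac12$.
Assume $|f(\ii s)|\leq1$ and $\ln|f(\frac12+\ii s)|\leq b(s)$ for all $s\in\R$,
where $b$ is bounded and measurable. Then for $0<\theta<\frac12$ we have
\[
\ln|f(\theta)|\leq\int_\R\frac{\sin2\pi\theta}{\cosh2\pi s+\cos2\pi\theta}\,b(s)\,ds.
\]
\end{fa}

If $f(0)=1$ then division by $\theta$ and the limit $\theta\to0$ give
\begin{equation}\label{eq:hirschman}
\re f'(0)\leq2\int_\R b(s)\beta(s)\,ds,\qquad
\beta(s):=\frac{\pi}{2\cosh^2\pi s}.
\end{equation}
The probability density $\beta$ satisfies $\int|s|\beta(s)\,ds\leq\frac12$ and
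$\int_{|s|>L}\beta(s)\,ds\leq2^{-L}$ for $L\geq1$.

\begin{thm}\label{thm:linear}
Let $q=2^L$, $L\geq1$. For every state $\rho$ and every hermitian operator $H$
on $P\otimes F$ we have
\[
|\tr\rho H|\leq\|H\|_{(q)}\Big(\frac{13}{q}+48L^2\,\Esq(P:F)_\rho\Big).
\]
\end{thm}
{\em Proof:}
By scaling and by the symmetry $H\mapsto-H$ it suffices to assume
$u:=\|H\|_{(q)}=1/(24L^2)$ and to prove
\begin{equation}\label{eq:goal}
\tr\rho H-I(P:F|Z)\leq13u/q
\end{equation}
for every state $\rho$ on $P\otimes F\otimes Z$. By continuity we can take
$\rho$ invertible.

Let ${\rm HS}(X)$ be the space of operators on $X$ with the Hilbert--Schmidt
inner product. The map
\[
\cV:{\rm HS}(PZ)\to{\rm HS}(PFZ),\qquad\xi\mapsto\xi\rho_{PZ}^{-1/2}\rho^{1/2},
\]
is an isometry. We define an entire family of operators on ${\rm HS}(PZ)$ by
\[
\cL(z)\xi:=\cV^*\big(e^{zH}\rho_{FZ}^{z}\rho_Z^{-z}\,\xi\,
\rho_{PZ}^{z-1/2}\rho^{1/2-z}\big)
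\]
and put $f(z):=\langle\xi_0,\cL(z)^q\xi_0\rangle$ for the unit vector
$\xi_0:=\rho_{PZ}^{1/2}$. The function $f$ is bounded on vertical strips. The
operator $\cL(0)$ is the identity and
\[
\langle\xi_0,\cL(z)\xi_0\rangle
=\tr\big(\rho^{1-z}e^{zH}\rho_{FZ}^z\rho_Z^{-z}\rho_{PZ}^z\big).
\]
So $f(0)=1$ and $f'(0)=q(\tr\rho H-I(P:F|Z))$ hold. For imaginary $z$ the
operator $\cL(z)$ is composed of $\cV$, $\cV^*$ and multiplications by
unitaries, whence $|f(z)|\leq1$.

Now let $z=\frac12+\ii s$. We identify ${\rm HS}(X)=X\otimes\widetilde X$, where
left multiplications act on $X$ and right multiplications on $\widetilde X$.
Then $\cL(z)=\mathcal C\,e^{zH}\mathcal I\,\mathcal U$ holds with the following
factors.
\begin{itemize}
\item The map $\mathcal U\xi=\xi\rho_{PZ}^{\ii s}$ is a unitary on
$\widetilde P\widetilde Z$.
\item The map $\mathcal I\xi=\rho_{FZ}^z\rho_Z^{-z}(\xi\otimes\one_F)$ is an
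isometry $Z\to ZF\widetilde F$, because $\tr_F\rho_{FZ}=\rho_Z$.
\item The map $\mathcal C\xi=\cV^*(\xi\rho^{-\ii s})$ commutes with left
multiplications by operators on $PZ$. So it is a contraction
$F\widetilde F\widetilde P\widetilde Z\to\widetilde P\widetilde Z$.
\end{itemize}
In $\cL(z)^q$ we call the systems created in the $j$th step
$F_j\widetilde F_j$. The operators $\mathcal C_j$ and $\mathcal U$ share no
system with any later $\mathcal I_{j'}$ or $e^{zH_{j'}}$, and $e^{zH_j}$ shares
no system with any later $\mathcal I_{j'}$. Therefore
\[
\cL(z)^q=(\mathcal C_q\mathcal U\cdots\mathcal C_1\mathcal U)\,
(e^{zH_q}\cdots e^{zH_1})\,(\mathcal I_q\cdots\mathcal I_1)
\]
and $|f(z)|\leq\|e^{zH_q}\cdots e^{zH_1}\|$.

For $|s|\leq L$ we have $|z|u\leq1/(12L)$, so Lemma~\ref{lem:prod} allows us to
take $b(s)=6(\frac12+|s|)u$ in Fact~\ref{fa:hirschman}. For $|s|>L$ we take
$b(s)=qu/2$. Now (\ref{eq:hirschman}) yields $f'(0)\leq12u+u$, which is
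(\ref{eq:goal}).
\hspace*{\fill}$\square$

\section{Joint Measurements on Many Copies}\label{sec:joint}

We estimate $\|H\|_{(q)}$ when the observables on $P$ obey an uncertainty
relation. Throughout this section $u_1,\ldots,u_N$, $N\geq2$, are hermitian
operators on $P$ such that
\begin{equation}\label{eq:unc}
\|x_1u_1+\cdots+x_Nu_N\|\leq8|x|,\qquad x\in\R^N,
\end{equation}
where $|x|$ is the Euclidean norm. We consider
$H=\sum_\alpha u_\alpha\otimes y_\alpha$ for hermitian operators $y_\alpha$ on
$F$ with $\sum_\alpha y_\alpha^2\leq w^2\one$, $w>0$.

\begin{pro}\label{pro:joint}
We have $\|H\|_{(q)}\leq16w(q+2\sqrt N)$.
\end{pro}
{\em Proof:}
Let $w=1$. We call an $N$-tuple of hermitian operators {\em admissible} if the
sum of their squares is at most $\one$, that is if they form a column of norm
at most one. Let $\Gamma$ be the maximum of
$\|\sum_{j,\alpha}u_\alpha\otimes y^j_\alpha\|$ over all admissible tuples
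$y^j$ on $F_j$, $j=1,\ldots,q$. Then $\|H\|_{(q)}\leq\Gamma<\infty$. We fix
tuples attaining $\Gamma$.

For $p\in\R^N$ put $U_j(p):=\exp(-\ii\sum_\alpha p_\alpha y^j_\alpha)$. By
Duhamel's formula
\[
y^j_\alpha(p):=\ii\,U_j(p)^*\partial_\alpha U_j(p)
=\int_0^1U_j(sp)^*y^j_\alpha U_j(sp)\,ds,
\]
so $y^j(p)$ is admissible. Let $\kappa>0$ be the function whose square is the
density of the centered Gaussian on $\R^N$ with covariance $\frac1{16}\one$,
and let $\bar y^j$ be the mean of $y^j(p)$ under this Gaussian.

Given a unit vector $\xi$ in $PF_1\cdots F_q$ consider the Schwartz function
$\psi(p):=\kappa(p)U_1(p)\cdots U_q(p)\xi$ of $L^2$-norm one. From
$\|\nabla\kappa\|_{L^2}=2\sqrt N$ we get $\|\nabla\psi\|_{L^2}\leq2\sqrt N+q$.
From $\int\kappa\,\partial_\alpha\kappa=0$ we get
\[\textstyle
\langle\psi,\sum_\alpha u_\alpha\,\ii\partial_\alpha\psi\rangle_{L^2}
=\langle\xi,\sum_{j,\alpha}u_\alpha\otimes\bar y^j_\alpha\,\xi\rangle.
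\]
By Plancherel's theorem and (\ref{eq:unc}) the left-hand side has modulus at
most $8\|\nabla\psi\|_{L^2}$. Hence
\begin{equation}\label{eq:smeared}\textstyle
\|\sum_{j,\alpha}u_\alpha\otimes\bar y^j_\alpha\|\leq8(q+2\sqrt N).
\end{equation}

It remains to compare $\bar y^j$ with $y^j$. The random unitary $W=U_j(sp)$,
with $s$ uniform on $[0,1]$ and $p$ Gaussian, satisfies
\[\textstyle
\E\,(W-\one)^*(W-\one)\leq\E\,(\sum_\alpha p_\alpha y^j_\alpha)^2\leq\frac1{16}\one,
\]
and we have
$\bar y^j_\alpha-y^j_\alpha=\E\,(W-\one)^*y^j_\alpha W+\E\,y^j_\alpha(W-\one)$.
By the Cauchy--Schwarz inequality each of the two terms forms a column of norm
at most $\frac14$. Thus $2(y^j-\bar y^j)$ is admissible and (\ref{eq:smeared})
gives $\Gamma\leq8(q+2\sqrt N)+\Gamma/2$.
\hspace*{\fill}$\square$\\

We combine Thm.~\ref{thm:linear} and Prop.~\ref{pro:joint} with a local filter.

\begin{cor}\label{cor:filter}
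For every state $\rho$ on $P\otimes F$ and every operator $0\leq D\leq\one$ on
$F$ we have
\[
|\tr\rho\,DHD|\leq c\,w\big(\tr\rho D^2+\sqrt N(\ln N)^2\,\Esq(P:F)_\rho\big).
\]
\end{cor}
{\em Proof:}
For $D=\one$ choose $q=2^L$ with $\sqrt N\leq q<2\sqrt N$, so that
$\|H\|_{(q)}\leq48wq$. In general we can assume $r:=\tr\rho D^2>0$ and apply
this case to $D\rho D/r$. Fact~\ref{fa:sq}(1) gives
$r\Esq(D\rho D/r)\leq\Esq(\rho)$.
\hspace*{\fill}$\square$

\section{Two Channels and a Free Group}\label{sec:free}

We define channels $\Phi_0,\Phi_1$ from $P=\C^d$ to $B=\C^k$ and show that
their mixtures transmit some of the correlation in a maximally entangled state.

Let $R$ be a power of two, larger than a suitable absolute constant. We put
\begin{gather*}
k:=R^{20},\qquad m:=R^6,\qquad\eta:=R^{-6},\\
\ell:=6\ln k,\qquad\lambda:=\ell R^{-39},\qquad\gamma:=2\ell^{10}\lambda.
\end{gather*}
Let $\cA$ be the complex group algebra of the free group on the $km=R^{26}$
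generators $g_{ia}$, $1\leq i\leq k$, $1\leq a\leq m$. We write $\tau(f)$ for
the coefficient of the unit in $f\in\cA$, put $\|f\|_2:=\tau(f^*f)^{1/2}$, and
denote by $\cA_4$ the span of the words of length at most four. The norm in the
left regular representation is $\|\cdot\|_{\rm r}$. For elements whose
coefficients are operators on $F$ we keep the notations $\tau$ and
$\|\cdot\|_{\rm r}$. Then $\tau$ is a positive operator-valued map.

\begin{fa}[Free groups]\label{fa:free}~
\begin{enumerate}
\item If $f\in\cA$ is supported on words of length $l$ then
$\|f\|_{\rm r}\leq(l+1)\|f\|_2$, see \cite{Haagerup}. In particular
$\|f\|_{\rm r}\leq\sqrt{55}\,\|f\|_2$ holds on $\cA_4$.
\item Let $f=\sum_{x\neq y}x^{-1}y\otimes c_{xy}$, where $x,y$ run over the
generators and the $c_{xy}$ are operators. Then by \cite{Buchholz}
\[
\|f\|_{\rm r}\leq3\max\big\{\|\tau(f^*f)\|^{1/2},\,\|\tau(ff^*)\|^{1/2},\,
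\|[c_{xy}]\|\big\},
\]
where $[c_{xy}]$ is the block matrix with zero diagonal.
\item Represent the generators by independent Haar unitaries whose size tends
to infinity. Then almost surely, for all $f\in\cA$, the normalized trace of the
image of $f$ converges to $\tau(f)$ and its norm converges to $\|f\|_{\rm r}$,
see \cite{CollinsMale}.
\end{enumerate}
\end{fa}

A unitary $U$ of size $d/2$ defines a real orthogonal matrix of size $d$ which
is unitarily equivalent to $U\oplus\overline U$. Since $\cA_4$ has finite
dimension, Fact~\ref{fa:free}(1) and~(3) provide, for all large powers of two
$d$, representations $O$ of the free group by real orthogonal $d\times d$
matrices such that
\begin{equation}\label{eq:haagerup}
\|O(f)\|\leq8\|f\|_2,\qquad f\in\cA_4,
\end{equation}
and such that $d^{-1}\tr O(f)\to\tau(f)$ holds for $d\to\infty$.

We also need Pauli matrices $\sigma_1,\ldots,\sigma_R$ on $\C^k$ such that the
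self-adjoint unital channel $\cD(X):=\frac1R\sum_s\sigma_sX\sigma_s$ satisfies
\begin{equation}\label{eq:expander}
\tr\cD(X)^*\cD(X)\leq\tfrac\ell R\tr X^*X\qquad\mbox{if }\tr X=0.
\end{equation}
As in \cite{AS}, a random choice works. Indeed, each Pauli matrix other than
$\one$ is an eigenvector of $\cD$ whose eigenvalue is a mean of $R$ independent
signs. By Hoeffding's inequality its square exceeds $\ell/R$ with probability
at most $2e^{-\ell/2}=2k^{-3}$, and there are fewer than $k^2$ such matrices.

\begin{defn}\label{def:Phi}
Let $\Theta$ be the channel from $P$ to $B$ whose adjoint is the unital
completely positive map
\[
\Theta^*(X):=\frac1{km}\sum_{a=1}^m\sum_{i,j=1}^kX_{ij}\,O(g_{ia}^{-1}g_{ja}).
\]
Let $\omega:=(\one+\delta\sigma)/k$, where $\sigma\neq\one$ is a Pauli matrix
and $\delta>0$ is determined by $S(\omega)=\ln k-\gamma$. On states $\rho$ we
define
\[
\Phi_0(\rho):=(1-\eta)\pi_k+\eta\,\cD(\Theta(\rho)),\qquad\Phi_1(\rho):=\omega,
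\]
and we put $\Psi_p:=p\Phi_0+(1-p)\Phi_1$ for $0\leq p\leq1$.
\end{defn}

Let $I_p$ be the mutual information of the state
$(\Psi_p\otimes\Psi_p)(\Omega_d)$.

\begin{pro}[Pairs]\label{pro:pairs}
If $d$ is large enough, depending on $R$, then
\[
\max_{0\leq p\leq1}\big[S(\Psi_p(\pi_d))-\tfrac16I_p\big]\leq S(\omega)+\lambda/4.
\]
\end{pro}
{\em Proof:}
Since $O$ is real we have
$\tr\Omega_d(O(x)\otimes O(y))=d^{-1}\tr O(xy^{-1})$ for group elements $x,y$.
The words $g_{ia}^{-1}g_{ja}$ with $i\neq j$ are non-trivial and pairwise
distinct. Hence for $d\to\infty$ we get $\Theta(\pi_d)\to\pi_k$ and
\[\textstyle
(\Theta\otimes\Theta)(\Omega_d)\to\pi_k\otimes\pi_k+\frac1{km}(\Omega_k-\Delta),
\qquad\Delta:=\frac1k\sum_i|ii\rangle\langle ii|.
\]
So $\Psi_p(\pi_d)$ converges to $\omega_p:=(\one+(1-p)\delta\sigma)/k$ and
$(\Psi_p\otimes\Psi_p)(\Omega_d)$ converges to
\begin{equation}\label{eq:limit}
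\omega_p\otimes\omega_p+p^2R^{-38}(\cD\otimes\cD)(\Omega_k-\Delta),
\end{equation}
uniformly in $p$. It suffices to prove the claim for these limits with
$\lambda/8$ in place of $\lambda/4$.

Let $Q$ be the projection onto the span of the $R^2$ vectors
$(\sigma_s\otimes\sigma_{s'})|\Omega_k\rangle$. Its expected value is one in
$(\cD\otimes\cD)(\Omega_k)$, and it is at most $R^2/k\leq\frac12$ in
$(\cD\otimes\cD)(\Delta)$. In $\omega_p\otimes\omega_p$ it is a number
$a\leq4R^2/k^2=4R^{-38}$. So in (\ref{eq:limit}) it is $a+b$ with
$\frac12p^2R^{-38}\leq b\leq R^{-38}$. By monotonicity of the relative entropy,
the mutual information of (\ref{eq:limit}) is at least the binary relative
entropy of $a+b$ from $a$, which is at least
\[
\frac{b^2}{2(a+b)}\geq\frac{p^4R^{-38}}{40}.
\]

The function $x\mapsto\ln k-S((\one+x\sigma)/k)$ is convex, has the derivative
$\operatorname{artanh}x$ and is at least $x^2/2$. Hence $\delta^2\leq2\gamma$
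is small and
\[
S(\omega_p)-S(\omega)\leq p\,\delta\operatorname{artanh}\delta\leq3p\gamma.
\]
The difference $3p\gamma-p^4R^{-38}/240$ is positive only if
$p^3\leq1440\,\ell^{11}/R$. Thus it never exceeds
$6\ell^{10}(1440\,\ell^{11}/R)^{1/3}\lambda$, which is less than $\lambda/8$
for large $R$.
\hspace*{\fill}$\square$\\

For the rest of the article we fix a power of two $d$ for which
(\ref{eq:haagerup}) and Prop.~\ref{pro:pairs} hold.

\section{Conditional Output Entropy}\label{sec:cond}

We prove that side information can lower the output entropy of $\Phi_0$
noticeably only if it shares squashed entanglement with the input.

\begin{thm}\label{thm:cond}
For every system $F$ and every state $\rho$ on $P\otimes F$ we have
\[
S(B|F)_{(\Phi_0\otimes\id)(\rho)}\geq\ln k-\ell^{10}\big(\lambda+\Esq(P:F)_\rho\big).
\]
\end{thm}

We prepare the proof with two observations. First,
$\Phi_0^*(X)=\frac1k\tr(X)\one+O(\varphi(X))$ holds for the $*$-preserving map
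\[
\varphi(X):=\frac\eta{km}\sum_{a=1}^m\sum_{i\neq j}\cD(X)_{ij}\,g_{ia}^{-1}g_{ja}.
\]
By (\ref{eq:expander}) and $\eta^2\ell/(kmR)=\lambda$ we have
$\|\varphi(X)\|_2^2\leq\frac\lambda k\tr X^*X$. A bound between Hilbert spaces
is not changed by tensoring with an identity. So, writing $\varphi$ also for
$\varphi\otimes\id$, we obtain for all operators $X$ on $B\otimes F$
\begin{equation}\label{eq:L2}
\tau(\varphi(X)^*\varphi(X))\leq\tfrac\lambda k\tr_BX^*X.
\end{equation}
Moreover $\|O(\varphi(X))\|\leq2\eta\|X\|$ holds because $O\circ\varphi$ is
$\eta$ times a difference of two unital completely positive maps.

Second, let $\cS\subset\cA_4$ be a $*$-invariant subspace of dimension at most
$N$, where $N\in\{k^2,k^4\}$. Let $f$ be a self-adjoint element of $\cS$ with
operator coefficients such that $\tau(f^2)\leq w^2\one$. We expand $f$ in an
orthonormal basis of self-adjoint elements of $\cS$. By (\ref{eq:haagerup}) the
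images of the basis under $O$ satisfy (\ref{eq:unc}). Writing
$\langle X\rangle:=\tr\rho X$ and $e:=\Esq(P:F)_\rho$, we get from
Coro.~\ref{cor:filter}
\begin{equation}\label{eq:tool}
|\langle D\,O(f)D\rangle|\leq c\,w\big(\langle D^2\rangle+\sqrt N\ell^2e\big)
\end{equation}
for all operators $0\leq D\leq\one$ on $F$.
\medskip

\noindent{\em Proof of Thm.~\ref{thm:cond}:}
Lemma~\ref{lem:test}, applied to $(\Phi_0\otimes\id)(\rho)$, provides a
hermitian contraction $Y$ on $B\otimes F$ with the following properties. If
$H:=O(\varphi(Y))$, $t:=\langle H\rangle$ and $V:=\frac1k\tr_BY^2$ then
\begin{equation}\label{eq:test}
\langle V\rangle\leq t\qquad\mbox{and}\qquad\ln k-S(B|F)\leq c\,\ell t+k^{-4}.
\end{equation}

We decompose $F$ according to the size of $V$, where $0\leq V\leq\one$. Put
$v_a:=2^a\ell^3\sqrt\lambda$. Let $\Pi_0$ be the spectral projection of $V$ for
$[0,v_0^2]$ and let $\Pi_a$, $a\geq1$, be that for $(v_{a-1}^2,v_a^2]$. Since
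$v_0\geq1/k$, at most $\ell$ of these projections are non-zero. With
$r_a:=\langle\Pi_a\rangle$ and $T:=4t+v_0^2$ we have
\[
v_a^2r_a\leq T.
\]
For $a\leq b$ put $h:=\varphi(\Pi_aY\Pi_b)$ and $G:=O(h)=\Pi_aH\Pi_b$. From
(\ref{eq:L2}) follows
\begin{equation}\label{eq:rowcol}
\tau(hh^*)\leq\lambda v_a^2\Pi_a,\qquad\tau(h^*h)\leq\lambda v_b^2\Pi_b.
\end{equation}
We claim that
\begin{equation}\label{eq:block}
|\re\langle G\rangle|\leq c\big(\ell^{-3}T+\ell^6(\lambda+e)\big)
\end{equation}
holds and distinguish three cases.

{\em Comparable large scales.}
Let $v_b<R^4v_a$ and $v_b>R^{-1/2}$. Then $v_av_b>R^{-5}$ holds, and
$\|H\|\leq2\eta$ gives
\[
|\langle G\rangle|\leq2\eta\sqrt{r_ar_b}\leq\frac{2\eta T}{v_av_b}\leq\frac{2T}R.
\]

{\em Comparable small scales.}
Let $v_b<R^4v_a$ and $v_b\leq R^{-1/2}$. Put
$\theta:=\max\{1,v_0v_b/v_a^2\}$. We use (\ref{eq:tool}) with $\cS$ equal to
the range of $\varphi$, with $N=k^2$ and with $w=\sqrt\lambda\,v_b$. If $a<b$
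we take $f=h+h^*$ and $D=\theta^{-1}\Pi_a+\Pi_b$, so that $h^2=0$ and
$D\,O(f)D=\theta^{-1}(G+G^*)$. If $a=b$ then $\theta=1$ and we take $f=h$ and
$D=\Pi_a$. In both situations (\ref{eq:rowcol}) shows $\tau(f^2)\leq w^2\one$,
and we obtain
\[
|\re\langle G\rangle|\leq c\sqrt\lambda\,v_b
\big(\theta^{-1}r_a+\theta r_b+\theta k\ell^2e\big).
\]
Here $v_br_a/\theta\leq v_a^2r_a/v_0\leq T/v_0$ and
$v_b\theta r_b\leq T\theta/v_b\leq T/v_0$ hold, and
$\sqrt\lambda/v_0=\ell^{-3}$. For the last term we use
$\sqrt\lambda\,k=\sqrt{\ell R}$ and
$v_b\theta\leq\max\{R^{-1/2},v_0R^8\}=R^{-1/2}$. This proves (\ref{eq:block}).

{\em Separated scales.}
Let $v_b\geq R^4v_a$. The block matrix which Fact~\ref{fa:free}(2) associates
with $h$ is the direct sum of $m$ copies of an operator $C$ on $B\otimes F$,
and $m\tr_BCC^*=\tau(hh^*)$. So (\ref{eq:pinch}) and (\ref{eq:rowcol}) give
$\|C\|^2\leq\frac km\lambda v_a^2=R^{14}\lambda v_a^2$, and
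\[
\|h\|_{\rm r}\leq3\sqrt\lambda\max\{v_b,R^7v_a\}\leq3\sqrt\lambda\,R^3v_b.
\]
It follows that
\[
\tau((hh^*)^2)\leq\|h\|_{\rm r}^2\,\tau(hh^*)\leq w^2\one
\qquad\mbox{for }w:=3\lambda v_b^2/R.
\]
We use (\ref{eq:tool}) with $f=hh^*$, $D=\one$ and $N=k^4$, where $\cS$ is the
span of all products of two elements in the range of $\varphi$. Since
$G=G\Pi_b$ and $\lambda k^2=\ell R$, the Cauchy--Schwarz inequality yields
\[
|\langle G\rangle|^2\leq r_b\langle GG^*\rangle
\leq c\,r_bw(1+k^2\ell^2e)\leq c\,T(\lambda+\ell^3e).
\]
This implies (\ref{eq:block}) by the inequality of arithmetic and geometric
means.

The blocks with $a>b$ are adjoints of those considered. Summing
(\ref{eq:block}) over at most $\ell^2$ blocks we get
\[
t\leq c\,\ell^{-1}(4t+\ell^6\lambda)+c\,\ell^8(\lambda+e).
\]
For large $R$ this shows $t\leq c\,\ell^8(\lambda+e)$. As $k^{-4}\leq\lambda$,
the theorem follows from (\ref{eq:test}).
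\hspace*{\fill}$\square$

\section{The Parallel Cost}\label{sec:par}

We now define the channel $\cN$ and show that a parallel simulator profits
from the pairs of Prop.~\ref{pro:pairs}.

Let $E=\C^d$ and let $\chi_x:=(\Phi_x\otimes\id)(\Omega_d)$, $x\in\{0,1\}$, be
the Choi states on $B\otimes E$. Both have the marginal $\pi_d$ on $E$, and
$\chi_1=\omega\otimes\pi_d$.

\begin{defn}[The channel]\label{def:N}
The input system is $A:=\C^2\otimes\C^{kd}$, where $\C^{kd}$ is identified with
$B\otimes E$. Let $\mathcal J$ be the set of pairs $j=(s,W)$ of a bit $s$ and a
Pauli matrix $W$ on $\C^{kd}$, and put
\[
V_j:=\sqrt{kd}\sum_{x=0}^1(-1)^{sx}\langle x|\otimes\chi_x^{1/2}W\;:\;A\to B\otimes E.
\]
With two copies $J,J'$ of $\C^{\mathcal J}$ we define
\[
V_\cN:=|\mathcal J|^{-1/2}\sum_{j\in\mathcal J}|j\rangle_J|j\rangle_{J'}\otimes V_j,
\qquad\cN(\rho):=\tr_{J'E}V_\cN\rho V_\cN^*.
\]
So the output of $\cN$ is $JB$ and its environment is $J'E$.
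\end{defn}

Averaging over $s$ and $W$ gives, for all operators $X$ on $A$,
\begin{equation}\label{eq:twirl}
\frac1{|\mathcal J|}\sum_jV_jXV_j^*
=\sum_{x=0}^1\tr\big(X(|x\rangle\langle x|\otimes\one)\big)\chi_x.
\end{equation}
In particular $V_\cN$ is an isometry and $\cN$ is a channel.

\begin{pro}\label{pro:par}
We have $\Epar(\cN)\leq S(\omega)+\lambda/4$.
\end{pro}
{\em Proof:}
Let $\zeta_n$ be the state on $P^n$ from Lemma~\ref{lem:cover}, and let
$\zeta_n^\theta$ be its image under a permutation $\theta$ of the sites. Let a
register $M$ hold $\theta$. The state
$\frac1{n!}\sum_\theta|\theta\rangle\langle\theta|\otimes\zeta_n^\theta$ has a
marginal at distance $o(1)$ from $\pi_d^{\otimes n}$. By Fact~\ref{fa:near}(1),
followed by dephasing $M$, it is at distance $o(1)$ from a state
$\sum_\theta|\theta\rangle\langle\theta|\otimes X_\theta$ with
$\sum_\theta X_\theta=\pi_d^{\otimes n}$. The transposed operators
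$d^nX_\theta^T$ form a measurement on $E^n$. Applied to $\Omega_d^{\otimes n}$
it leaves $P^n$ in the unnormalized states $X_\theta$.

Take any pure input of $\cN^{\otimes n}$ and a reference. We measure the
environment, using the standard basis on $J'^n$ and the above measurement on
$E^n$. By (\ref{eq:EF}) the entanglement of formation of the output is at most
$S(B^n|J^nM)\leq S(B^n|M)$. By (\ref{eq:twirl}) the state of $B^nE^n$ is
$\sum_x\mu(x)\chi_{x_1}\otimes\cdots\otimes\chi_{x_n}$ for some probability
distribution $\mu$ on $\{0,1\}^n$. Put
$\Phi_\mu:=\sum_x\mu(x)\Phi_{x_1}\otimes\cdots\otimes\Phi_{x_n}$. Then
Fact~\ref{fa:near}(2) gives, uniformly in the input,
\[
S(B^n|M)\leq\frac1{n!}\sum_\theta S(\Phi_\mu(\zeta_n^\theta))+o(n).
\]
Permuting the outputs does not change their entropy, so the permutation can be
moved from $\zeta_n$ to $\mu$. By concavity the average is at most
$S(\Phi_{\bar\mu}(\zeta_n))$, where $\bar\mu$ is the symmetrization of $\mu$.
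Now $\bar\mu$ is a mixture of the $n+1$ uniform distributions $\mu_p$ on the
strings with exactly $pn$ zeros. Hence
\[
S(\Phi_{\bar\mu}(\zeta_n))\leq\ln(n+1)+\max_pS(\Phi_{\mu_p}(\zeta_n)).
\]

Every one-site marginal of $\Phi_{\mu_p}(\zeta_n)$ is $\Psi_p(\pi_d)$. On each
of the $n/6-o(n)$ pairs from Lemma~\ref{lem:cover} the marginal is at distance
$O(1/n)$ from $(\Psi_p\otimes\Psi_p)(\Omega_d)$. Subadditivity of the entropy
gives, uniformly in $p$,
\[
S(\Phi_{\mu_p}(\zeta_n))\leq n\big[S(\Psi_p(\pi_d))-\tfrac16I_p\big]+o(n).
\]
Fact~\ref{fa:BBCW} and Prop.~\ref{pro:pairs} complete the proof.
\hspace*{\fill}$\square$

\section{The Sequential Cost}\label{sec:seq}

We compare two runs of a sequential simulator, one for each value of the input
qubit, and derive the main theorem.

Consider a sequential $(n,K,\epsilon)$-simulation of $\cN$. Of the error
condition we use only (\ref{eq:diamond}). We may assume that Bob measures each
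output register $J_i$ and announces the result, since $\cN$ is invariant under
this measurement. We may also assume that all local instruments are implemented
by isometries followed by measurements of the message registers, that nothing
is discarded, and that both parties keep the whole transcript. Conditioned on
the transcript, pure inputs then lead to pure states. Let $G_i$ and $F_i$ be
the memories of Alice and Bob after the $i$th step, each including the
transcript. In this section $o(1)$ denotes quantities which tend to zero with
$\epsilon$, uniformly in $i$, $n$, $K$ and the protocol.

In {\em run $x$}, $x\in\{0,1\}$, every input is
$\psi_x:=|x\rangle\otimes|\Omega_{kd}\rangle$, where the second half of
$\Omega_{kd}$ is a reference system $B'P\cong B\otimes E$. For $j=(s,W)$ we
have
\begin{equation}\label{eq:teleport}
V_j\psi_x=\pm(\one\otimes W^T)\,\sqrt{kd}\,(\chi_x^{1/2}\otimes\one)|\Omega_{kd}\rangle.
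\end{equation}
So under $V_\cN$ the label $j$ is uniform, and for each $j$ the state of $BE$
is $\chi_x$. After each step we undo the unitary $W^T$ on the reference,
according to the announced label. Under $V_\cN$ in run~$1$ this leaves $PE$ in
the state $\Omega_d$ and $B'B$ in a purification of $\omega$.

Let $\rho^x$ denote the states produced by the simulator in run~$x$. The next
lemma expresses that the memory cannot depend on $x$.

\begin{lem}\label{lem:hidden}
For each $i$ the states $\rho^0_{B_iF_i}$ and
$(\Phi_0\otimes\id)(\rho^1_{P_iF_i})$ have distance $o(1)$. The state
$\rho^1_{B'_iB_i}$ is at distance $o(1)$ from a purification of $\omega$.
\end{lem}
{\em Proof:}
The second statement follows from (\ref{eq:diamond}) and (\ref{eq:teleport}).
For the first we add a reference qubit $C$ and feed the first $i$ steps with
\[
\tfrac1{\sqrt2}\big(|0\rangle_C\otimes\psi_0^{\otimes i}
+|1\rangle_C\otimes\psi_1^{\otimes i}\big).
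\]
Let $X$ consist of $C$, the references and the first $i$ outputs. Later steps
do not act on $X$. So by (\ref{eq:diamond}) the state of $X$ is within
$\epsilon$ of the ideal state produced by $V_\cN^{\otimes i}$, which is purified
by $(J'E)^i$. By Fact~\ref{fa:near}(1) there is a channel $\mathcal R$ from
$(J'E)^i$ to $F_i$ which maps the ideal pure state to within $\sqrt{2\epsilon}$
of the actual state of $XF_i$. Measuring $C$ shows that the same channel
$\mathcal R$ does so in run~$0$ and in run~$1$, with error at most
$2\sqrt{2\epsilon}$.

Let $\Lambda$ be the channel from $E_i$ to $F_i$ obtained by giving
$\mathcal R$ the maximally mixed state on all its other inputs. By
(\ref{eq:teleport}) the state $\rho^0_{B_iF_i}$ is within $2\sqrt{2\epsilon}$
of $(\id\otimes\Lambda)(\chi_0)=(\Phi_0\otimes\Lambda)(\Omega_d)$, and
$\rho^1_{P_iF_i}$ is within $2\sqrt{2\epsilon}$ of
$(\id\otimes\Lambda)(\Omega_d)$.
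\hspace*{\fill}$\square$

\begin{pro}\label{pro:seq}
We have $\Eseq(\cN)\geq S(\omega)+\lambda/2$.
\end{pro}
{\em Proof:}
Put $e:=\frac1n\sum_i\Esq(P_i:F_i)_{\rho^1}$. We prove one lower bound on
$\frac1n\ln K$ which decreases with $e$ and one which increases with $e$.

{\em Run $0$.}
Let $s_i$ be the entropy of Bob's memory after step $i$, conditioned on the
transcript. Then $s_0=\ln K$ and $s_n\geq0$. In step $i$ we count all
references and all earlier outputs on Alice's side. Conditioned on the
transcript the global state is pure, so by Fact~\ref{fa:sq}(1) the entropy of
Bob's side does not increase on average. As $J_i$ is determined by the
transcript, this means
\[
S(B_i|F_i)_{\rho^0}+s_i\leq s_{i-1}.
\]
We sum over $i$ and apply Lemma~\ref{lem:hidden}, Fact~\ref{fa:near}(2) and
Thm.~\ref{thm:cond}. The result is
\begin{equation}\label{eq:run0}
\tfrac1n\ln K\geq\ln k-\ell^{10}(\lambda+e)-o(1)
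=S(\omega)+\ell^{10}(\lambda-e)-o(1).
\end{equation}

{\em Run $1$.}
Let $e_i:=\Esq(G_i:F_i)_{\rho^1}$, so $e_0=\ln K$ and $e_n\geq0$. If Alice holds
the reference $B'_iP_i$ then preparing $\psi_1$, executing step $i$ and undoing
$W^T$ is an LOCC channel acting on the memory. Fact~\ref{fa:sq}(1) and~(2) give
\begin{align*}
e_{i-1}&\geq\Esq(B'_iP_iG_i:B_iF_i)\\
&\geq\Esq(B'_i:B_i)+\Esq(P_i:F_i)+e_i.
\end{align*}
The first term on the right is $S(\omega)-o(1)$ by Lemma~\ref{lem:hidden} and
Fact~\ref{fa:sq}(3). Summation yields
\begin{equation}\label{eq:run1}
\tfrac1n\ln K\geq S(\omega)+e-o(1).
\end{equation}

We use (\ref{eq:run0}) if $e\leq\lambda/2$ and (\ref{eq:run1}) otherwise. In
both cases $\frac1n\ln K\geq S(\omega)+\lambda/2-o(1)$ holds.
\hspace*{\fill}$\square$\\

Props.~\ref{pro:par} and~\ref{pro:seq} together prove our main result.

\begin{thm}\label{thm:main}
There is a finite-dimensional quantum channel whose sequential entanglement
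cost is strictly larger than its parallel entanglement cost. More precisely,
for every sufficiently large power of two $R$ the channel $\cN$ of
Def.~\ref{def:N} satisfies
\[
\Eseq(\cN)\geq\Epar(\cN)+\lambda/4.
\]
\end{thm}

\begin{rem}~
\begin{enumerate}
\item No adaptive tester appears in the proof of Prop.~\ref{pro:seq}. The gap
is caused by the order in which the simulator has to act, and it remains if the
error of a sequential simulation is measured in the diamond norm.
\item The dimensions of $\cN$ are very large and the gap is very small. We have
not optimized the exponents, and the proof gives no information about the
smallest dimension in which the two costs differ.
\end{enumerate}
\end{rem}

\section{Appendix}

We supply two lemmas used above. The first detects a deficit of conditional
entropy by a bounded observable. Its proof uses the distributions of Nussbaum
and Szko{\l}a \cite{NS} and the theorem of Fuchs and Caves \cite{FC}, which
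states that $\|\sqrt\rho\sqrt{\rho'}\|_1=\sum_i\sqrt{p_ip'_i}$ holds for the
outcome distributions $p,p'$ of a suitable projective measurement on the states
$\rho,\rho'$.

\begin{lem}\label{lem:test}
Let $k=\dim B$ be sufficiently large, let $\rho$ be a state on $B\otimes F$ and
put $\rho':=\pi_k\otimes\rho_F$. There is a hermitian contraction $Y$ such that
$t:=\tr(\rho-\rho')Y$ satisfies
\[
\tr\rho'Y^2\leq t\qquad\mbox{and}\qquad\ln k-S(B|F)_\rho\leq c\,t\ln k+k^{-4}.
\]
\end{lem}
{\em Proof:}
We restrict $F$ to the support of $\rho_F$. Let
$\phi:=\|\sqrt\rho\sqrt{\rho'}\|_1$, let $Q_i$ be the projections of the
Fuchs--Caves measurement and put
$Y:=\sum_i\frac{p_i-p_i'}{p_i+p_i'}Q_i$. Then
\[
t=\sum_i\frac{(p_i-p_i')^2}{p_i+p_i'}=\tr(\rho+\rho')Y^2,
\]
and $t\geq\sum_i(\sqrt{p_i}-\sqrt{p_i'})^2=2(1-\phi)$. H\"older's inequality
gives $\phi\leq\|\rho^{1/4}\rho'^{1/4}\|_2$ for the Hilbert--Schmidt norm, so
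\[
1-\tr\sqrt\rho\sqrt{\rho'}\leq1-\phi^2\leq t.
\]

Let $r_i,\xi_i$ and $r'_j,\xi'_j$ be the eigenvalues and orthonormal
eigenvectors of $\rho$ and $\rho'$. Let $x$ be the random variable which takes
the value $r_i/r'_j$ with probability $r'_j|\langle\xi_i,\xi'_j\rangle|^2$. With
$f(x):=x\ln x-x+1$ we have
\[
\E f(x)=\ln k-S(B|F),\qquad\E(\sqrt x-1)^2\leq2t,\qquad
\E x^2=\tr\rho^2\rho'^{-1}\leq k^2,
\]
where the last inequality uses $\rho\leq k^2\rho'$ from (\ref{eq:pinch}). For
$x\leq k^7$ we have $f(x)\leq c(\ln k)(\sqrt x-1)^2$, and for $x>k^7$ we have
$f(x)\leq7(\ln k)k^{-7}x^2$. Taking expected values proves the claim.
\hspace*{\fill}$\square$\\

The second lemma shows that the maximally mixed state can hide many maximally
entangled pairs. We write $\Sym_n$ for the average over all permutations of
$n$ sites.

\begin{lem}\label{lem:cover}
Let $d\geq2$ be a power of two. There are states $\zeta_n$ on
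$(\C^d)^{\otimes n}$ whose one-site marginals are $\pi_d$, whose marginals on
$n/6-o(n)$ disjoint pairs of sites are $\Omega_d$, and which satisfy
$\|\Sym_n\zeta_n-\pi_d^{\otimes n}\|_1\to0$.
\end{lem}
{\em Proof:}
For a state $\zeta$ on $r$ sites with one-site marginals $\pi_d$ put
\[
C(\zeta):=\frac{d^2}r\sum_{i\neq j}(\zeta_{ij}-\pi_d\otimes\pi_d),
\]
where $\zeta_{ij}$ is the marginal on the ordered pair $(i,j)$. Let $\Sigma_+$
and $\Sigma_-$ be the sums of $\sigma\otimes\sigma$ over the symmetric and the
antisymmetric Pauli matrices $\sigma\neq\one$, respectively. We use three
states.
\begin{itemize}
\item The state $\Omega_d=d^{-2}(\one+\Sigma_+-\Sigma_-)$ on two sites has
$C=\Sigma_+-\Sigma_-$.
\item The totally antisymmetric state on $d$ sites has the two-site marginals
$d^{-2}(\one-\frac1{d-1}(\Sigma_++\Sigma_-))$, so $C=-\Sigma_+-\Sigma_-$.
\item Let $\nu$ be the number of antisymmetric Pauli matrices and $s:=2\nu+1$.
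The mean of $((\one\pm\sigma)/d)^{\otimes s}$ over both signs and all
antisymmetric $\sigma$ has $C=2\Sigma_-$.
\end{itemize}
Let $\zeta$ be a tensor product of copies of these states in which each kind
occupies $2ds$ sites. Then $\zeta$ lives on $r=6ds$ sites, contains $r/6$
copies of $\Omega_d$ and has $C(\zeta)=0$.

Expand $d^r\zeta=\sum_IX_I$ over the sets $I$ of sites, where $X_I$ is a
combination of tensor products which are traceless on each site in $I$ and
equal to $\one$ elsewhere. We regard $X_I$ as an operator on $n\geq2r$ sites.
The terms with $|I|=1$ vanish, and those with $|I|=2$ cancel under $\Sym_n$
because $C(\zeta)=0$. For $|I|\geq3$ the operator $\Sym_nX_I$ is the mean of
$\binom n{|I|}$ mutually orthogonal operators whose normalized Hilbert--Schmidt
norms do not exceed that of $X_I$. The normalized trace norm is bounded by the
normalized Hilbert--Schmidt norm, so
\begin{equation}\label{eq:oneblock}
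\|\Sym_n(\zeta\otimes\pi_d^{\otimes(n-r)})-\pi_d^{\otimes n}\|_1\leq c_d\,n^{-3/2}
\end{equation}
holds with a constant $c_d$ depending only on $d$.

For large $n$ put $b:=\lfloor(n-\sqrt n)/r\rfloor$ and
$\zeta_n:=\zeta^{\otimes b}\otimes\pi_d^{\otimes(n-br)}$. We insert the $b$
blocks one at a time and apply (\ref{eq:oneblock}) to the sites which are still
maximally mixed. Since $\Sym_n$ absorbs the symmetrization of these sites, we
get
\[
\|\Sym_n\zeta_n-\pi_d^{\otimes n}\|_1\leq c_d\sum_{i=0}^{b-1}(n-ir)^{-3/2}
=O(n^{-1/4}).
\]
\hspace*{\fill}$\square$

\end{document}
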